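\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\E{{\cal E}}
\def\M{{\cal M}}
\def\V{{\cal V}}
\def\G{{\cal G}}
\def\OO{{\cal O}}
\def\h{\hbar}
\def\pa{\partial}
\def\ot{\otimes}
\def\al{\alpha}
\def\la{\lambda}
\def\te{\theta}
\def\Te{\Theta}
\def\eps{\varepsilon}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\rk{\mathop{\rm rk}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\push{\mathop{\rm push}\nolimits}
\def\pull{\mathop{\rm pull}\nolimits}
\def\fin{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Monopoles on $U(u(2))$ and rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
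\maketitle

\begin{abstract}
The partial derivatives on the enveloping algebra $U(u(2))$ give rise to a rotation invariant
noncommutative version of the Bogomolny equation. We classify all its static solutions of finite
energy, in any rank and without imposing boundary conditions. On a trivial bundle they correspond
to rational maps from $\PP^1$ to flag manifolds, equipped with masses. Thus, the Jarvis
description of monopoles on $\R^3$ remains valid on this noncommutative space. Nontrivial bundles
carry further solutions, among them $U(1)$ monopoles of finite energy and arbitrary positive
charge. We also express the energy in terms of masses and degrees, and find the analog of the
Prasad-Sommerfield monopole in closed form.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 81R60, 81T75, 53C07

\section{Introduction}

Differential calculi on quantum spaces have been studied since the papers \cite{W,WZ}, one of the
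reasons being the wish to pose and solve field equations on such spaces. For the Moyal spaces,
whose coordinates have constant commutators, this has led to a rich theory of instantons
\cite{NS} and monopoles \cite{GN}. However, in three dimensions a nonzero constant commutator is
incompatible with rotations.

The enveloping algebra $U(u(2))$ is a noncommutative (NC) space-time which has no such defect.
Gurevich, Pyatov and Saponov \cite{GPS} obtained four commuting partial derivatives on it as a
limit of their braided Weyl algebras, and proposed to define wave operators by substituting these
derivatives into the classical formulae. A closely related four-dimensional calculus on $U(su(2))$
and its electromagnetism had been considered by Batista and Majid \cite{BM}. The proposal of
\cite{GPS} was applied to the linear Maxwell system in \cite{GS}, where a spherically symmetric
solution of the Dirac monopole type was found, and to Grassmannian connections in \cite{GRS}.
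Gauge theories based on other calculi were studied in \cite{GVW,Mo}. The latter paper contains
numerical spherically symmetric monopoles. As far as we know, the moduli space of non-abelian
monopoles has not been described in any of these settings.

On the commutative space $\R^3$ the answer is classical. By a theorem of Donaldson \cite{D1},
$SU(2)$ monopoles are parametrized by rational functions. Jarvis \cite{J} gave a rotation
invariant parametrization by rational maps to flag manifolds: to each ray issuing from the origin
one assigns the flag of solutions of a scattering equation, ordered by their growth. This requires
control of the fields at infinity. Deducing such control from the finiteness of energy is a
separate problem, treated in \cite{JT} for $SU(2)$. For recent results in higher rank see
\cite{CS}.

In the present paper we solve both problems for the calculus of \cite{GPS}. We show that a static
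finite energy solution of the Bogomolny equation is the same thing as a flag of holomorphic
subbundles $F_0\subset F_1\subset\dots\subset F_s$ of a trivial Hermitian bundle $F_s$ over
$\PP^1$, where $F_0$ has no nonzero sections, together with masses $0<\te_1<\dots<\te_s$
(Theorem \ref{main}). The energy of this solution is
$$
\sum_{i=1}^s \te_i^2\,\deg(F_i/F_{i-1}).
$$
The result is exact: the parameter $\h$ is a number, and nothing is expanded in it. The solutions
with $F_0=0$ are those living on trivial bundles, and their parameters are the rational maps
appearing in \cite{J}. The case $F_0\ne0$ includes a family of $U(1)$ monopoles of charge $k$
depending on $k(k+2)$ real parameters. Unlike the usual Dirac monopole, they have finite energy.

Our method is as follows. On each eigenspace of the Casimir element the fields are finite
matrices, and the equation becomes a recurrence in the radius. The eigenvalue distributions of the
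Higgs field on two consecutive spheres are close in the Wasserstein metric. Since multiplicities
are integers, this forces the eigenvalues to accumulate at finitely many points. This argument
replaces the elliptic estimates of the commutative theory. Next, we regard a solution as a graded
module over a polynomial ring and obtain the flag from the growth rates of its elements.
Conversely, we recover a solution from its flag by a monotone iteration of matrix geometric means.

The use of growth rates is taken from \cite{J}. Fixing the holomorphic data, solving a boundary
problem for a Hermitian metric and comparing metrics by a maximum principle is the strategy of
\cite{D2,J}. Our recurrence is akin to the discrete Nahm equations \cite{BA} and to the equations
for balanced metrics \cite{Wa,A}. No result of these papers is used in the proofs.

In section 2 we introduce the equation, state the main theorem and pass to the radial form. In
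section 3 we find the asymptotics of a finite energy solution and construct its flag. Section 4
contains the existence and uniqueness proofs. Examples are computed in section 5.

\section{Bogomolny equation on $U(u(2))$ and its radial form}

The algebra $U(u(2)_\h)$ has a central generator $t$ and three generators with $[x,y]=\h z$,
$[y,z]=\h x$, $[z,x]=\h y$. We take $\h\ne0$ purely imaginary, so that the coordinates can be
Hermitian, and write $(x,y,z)=-i\h\,(J_1,J_2,J_3)$, where $[J_1,J_2]=iJ_3$ etc. Let us rescale the
commuting partial derivatives of \cite{GPS} by putting
$$
p_0=1+\frac{\h}{2}\,\pa_t,\qquad (p_1,p_2,p_3)=\frac{\h}{2}\,(\pa_x,\pa_y,\pa_z).
$$
Their permutation relations with the space coordinates (\cite{GPS}, section 3) then read
\begin{equation}
[J_k,p_0]=\frac i2\,p_k,\qquad
[J_k,p_j]=-\frac i2\Big(\delta_{jk}\,p_0+\sum_l\epsilon_{jkl}\,p_l\Big).
\label{perm}
\end{equation}
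We deal with static fields, so the generator $t$ will not appear again.

Let $V_n$ be the irreducible $su(2)$-module of dimension $n+1$. The algebra ${\rm End}\,V_n$ plays
the role of the functions on the $n$-th sphere centered at the origin.

\begin{definition}
A bundle is an algebraic direct sum $E=\bigoplus_{n\ge0}V_n\ot H_n$, where the $H_n$ are
finite-dimensional Hilbert spaces. It is trivial of rank $r$ if $\dim H_n=r(n+1)$ for all $n$,
i.e. if it is a sum of $r$ copies of $\bigoplus_n{\rm End}\,V_n$. A connection on $E$ is a
quadruple of symmetric operators $X_0,\dots,X_3:E\to E$ which satisfy (\ref{perm}) in place of
$p_0,\dots,p_3$. A gauge equivalence is a unitary isomorphism of $su(2)$-modules intertwining the
connections.
\end{definition}

Since the derivatives commute, the curvature consists of the commutators $[X_\mu,X_\nu]$. The
{\em Bogomolny equation} is the self-duality condition
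\begin{equation}
[X_0,X_1]+[X_2,X_3]=[X_0,X_2]+[X_3,X_1]=[X_0,X_3]+[X_1,X_2]=0.
\label{bog}
\end{equation}
By the Jacobi identity it implies the Yang-Mills equations $\sum_\mu[X_\mu,[X_\mu,X_\nu]]=0$.
We define the {\em Higgs field} and the {\em energy} by
$$
\Te=\sum_\mu X_\mu^2,\qquad \E=4\sum_{\mu<\nu}\|[X_\mu,X_\nu]\|_2^2.
$$
Throughout, $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\|\cdot\|$ is the operator norm. If one
writes $X_0=p_0+\frac\h2\Phi$ and $X_k=p_k+\frac\h2{\cal A}_k$, then in the leading order in $\h$
equation (\ref{bog}) is the usual equation $F_{\cal A}=*\,d_{\cal A}\Phi$, and
$\Te=1+\h\Phi+\dots$

All $X_\mu$ vanish on $\ker\Te$, and this kernel splits off as an orthogonal summand. So, nothing
is lost by discarding it.

\begin{definition}
A monopole is a solution of (\ref{bog}) on a nonzero bundle such that $\E<\infty$ and $\ker\Te=0$.
\end{definition}

\begin{definition}
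A rational datum consists of a finite-dimensional Hilbert space $W$, a chain of holomorphic
subbundles
$$
F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=\OO\ot W,\qquad s\ge1,
$$
over $\PP^1$ with $H^0(F_0)=0$, and numbers $0<\te_1<\dots<\te_s$ called masses. The rank and the
degree of $F_i/F_{i-1}$ are denoted $r_i$ and $k_i$. Two data with the same masses are equivalent
if a unitary isomorphism of the spaces $W$ identifies their chains.
\end{definition}

Such a chain is just a rational map from $\PP^1$ to a manifold of flags in $W$. Here is our main
result.

\begin{theorem}
\label{main}
Gauge equivalence classes of monopoles are in a natural bijection with equivalence classes of
rational data. The monopole corresponding to a datum has the following properties.
\begin{enumerate}
\item $H_0=W$, and the bundle is trivial if and only if $F_0=0$.
\item On $V_n\ot H_n$ the Higgs field has the form $1\ot\Te_n$. For large $n$ the eigenvalues of
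$\Te_n$ fall into $s$ groups. The $i$-th group consists of exactly $r_i(n+1)+k_i$ eigenvalues, and
they tend to $\te_i$ uniformly as $n\to\infty$.
\item The energy equals $\E=\sum_{i=1}^sk_i\te_i^2$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section and the next two. We begin by separating the angular
variables. Realize $\bigoplus_nV_n$ as the Fock space of two oscillators,
$[A_\al,A_\beta^*]=\delta_{\al\beta}$, with
$J_k=\frac12\sum A_\al^*(\sigma_k)_{\al\beta}A_\beta$, where $\sigma_k$ are the Pauli matrices.
For any pair $u=(u_1,u_2)$ put $\tilde u=(u_2,-u_1)$. Consider the $2\times2$ matrix
$X=X_0+i\sum_k\sigma_kX_k$.

\begin{proposition}
Connections on $E$ are in bijection with pairs of operators $b_1,b_2$ on $\bigoplus_nH_n$ mapping
each $H_n$ to $H_{n+1}$. The bijection is given by
\begin{equation}
X_{a\al}=A_\al^*\ot b_a+\tilde A_\al\ot\tilde b_a^{\,*}.
\label{Xb}
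\end{equation}
Let $K_n^+$ and $K_n^-$ be the restrictions of $\sum_ab_a^*b_a$ and $\sum_ab_ab_a^*$ to $H_n$.
Then (\ref{bog}) is equivalent to
\begin{equation}
b_1b_2=b_2b_1,\qquad K_n^+=K_n^-\quad\mbox{for all } n\ge1.
\label{rad}
\end{equation}
For a solution, $\Te$ acts on $V_n\ot H_n$ as $1\ot\Te_n$ with $\Te_n=(n+1)K_n^+$.
\end{proposition}

{\bf Proof.} Relations (\ref{perm}) mean that $[J_k,X]=\frac12X\sigma_k$, i.e. each row of $X$ is
a tensor operator of spin $\frac12$. Up to a factor, the only such operators defined on $V_n$ are
$A^*_\al:V_n\to V_{n+1}$ and $\tilde A_\al:V_n\to V_{n-1}$. Hence
$X_{a\al}=A_\al^*\ot b_a+\tilde A_\al\ot b'_a$. The $X_\mu$ are symmetric if and only if
$X_{22}=X_{11}^*$ and $X_{21}=-X_{12}^*$, which amounts to $b'_a=\tilde b_a^{\,*}$.

Summing over cyclic permutations $(k,j,l)$ of $(1,2,3)$, we have
\begin{equation}
\begin{array}{l}
X^*X=\Te+i\sum\sigma_k\big([X_j,X_l]+[X_0,X_k]\big),\\[1mm]
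XX^*=\Te+i\sum\sigma_k\big([X_j,X_l]-[X_0,X_k]\big).
\end{array}
\label{XX}
\end{equation}
Thus (\ref{bog}) says that $(X^*X)_{\al\beta}$ is $\delta_{\al\beta}$ times one and the same
operator, which is then $\Te$. On $V_n\ot H_n$ formula (\ref{Xb}) gives
\begin{eqnarray*}
(X^*X)_{\al\beta}&=&\delta_{\al\beta}\,(K_n^++nK_n^-)+A_\beta^*A_\al\ot(K_n^+-K_n^-)\\
&&+\,\tilde A_\al^*A_\beta^*\ot[b_2,b_1]+A_\al\tilde A_\beta\ot[b_2,b_1]^*.
\end{eqnarray*}
So (\ref{rad}) is sufficient, and it yields the formula for $\Te_n$. To see that it is necessary,
take $\al=1$, $\beta=2$. The last three terms shift $n$ by different amounts, $(A_2^*)^2$ is
nonzero on every $V_n$, and $A_2^*A_1$ is nonzero on $V_n$ for $n\ge1$. \fin

By (\ref{rad}) a solution makes $M=\bigoplus_nH_n$ a graded module over $S=\C[\zeta_1,\zeta_2]$,
with $\zeta_a$ acting as $b_a$. Since $\Tr K_n^+=\Tr K_{n+1}^-$, the number
$$
\tau=\Tr K_n^+
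$$
does not depend on $n$. For a monopole the operators $K_n^-$, $n\ge1$, are invertible. Therefore
$M$ is generated by $H_0$, so that $\dim H_n\le(n+1)\dim H_0$ and $\tau>0$.

The simplest solution is the {\em vacuum of mass} $\te>0$. It is the module $S$ in which the
monomials are orthogonal and
\begin{equation}
\|\zeta_1^j\zeta_2^{n-j}\|_\te^2=\te^n\,\frac{j!\,(n-j)!}{n!\,(n+1)!}.
\label{vac}
\end{equation}
For this metric $K_n^+=\te/(n+1)$ for $n\ge0$ and $K_n^-=\te/(n+1)$ for $n\ge1$.

Now, we compute the energy of an arbitrary solution. Introduce the maps
$$
\beta_{n-1}:H_{n-1}\to\C^2\ot H_n,\quad \xi\mapsto(b_1\xi,b_2\xi),\qquad
\gamma_n:\C^2\ot H_n\to H_{n+1},\quad (\eta_1,\eta_2)\mapsto b_2\eta_1-b_1\eta_2,
$$
and put
$$
\Lambda_n=n\,\beta_{n-1}\beta_{n-1}^*+(n+2)\,\gamma_n^*\gamma_n,\qquad
e_n=\|\Lambda_n-1\ot\Te_n\|_2^2,\qquad T_n=\Tr\Te_n^2.
$$
Here $H_{-1}=0$ and $T_{-1}=0$.

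\begin{proposition}
For any solution of (\ref{rad}) we have $\E=\sum_{n\ge0}(n+1)e_n$ and
\begin{equation}
\Lambda_n\beta_{n-1}=\beta_{n-1}\Te_{n-1},
\label{inter}
\end{equation}
\begin{equation}
\E_n:=\sum_{j=0}^n(j+1)e_j=(n+1)T_{n+1}-(n+2)T_n.
\label{ball}
\end{equation}
If $T_n/(n+1)$ has a finite limit $L$, then
\begin{equation}
\E=\lim_{n\to\infty}\big((n+1)L-T_n\big).
\label{elim}
\end{equation}
\end{proposition}

{\bf Proof.} On $V_n$ we have $\sum A_\al^*A_\al=n$, $\sum\tilde A_\al\tilde A_\al^*=n+2$ and
$\sum A_\al^*\tilde A_\al^*=0$. Hence $XX^*=1_{V_n}\ot\Lambda_n$. By (\ref{bog}) and (\ref{XX}),
$\E=\|XX^*-\Te\|_2^2$, which is the first claim.

The relations $\gamma_n\beta_{n-1}=0$, $n\beta_{n-1}^*\beta_{n-1}=\Te_{n-1}$ and
$(n+2)\gamma_n\gamma_n^*=\Te_{n+1}$ give (\ref{inter}) and $\Tr\Lambda_n^2=T_{n-1}+T_{n+1}$. The sum
of the two diagonal blocks of $\Lambda_n$ is $nK_n^-+(n+2)K_n^+=2\Te_n$. Consequently,
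$e_n=T_{n-1}-2T_n+T_{n+1}$, and (\ref{ball}) follows by induction. Dividing it by $(n+1)(n+2)$
and summing, we get
$$
(n+1)L-T_n=\sum_{j\ge n}\frac{n+1}{(j+1)(j+2)}\,\E_j.
$$
The weights on the right add up to $1$, and $\E_j$ increases to $\E$. This proves (\ref{elim}). \fin

\section{Higgs field at infinity and the flag of a monopole}

In this section we fix a monopole. Note that the operators $X_\mu$ are not assumed to be bounded.

\begin{proposition}
\label{higgs}
There exist numbers $0=\te_0<\te_1<\dots<\te_s$, positive integers $r_1,\dots,r_s$ and, for large
$n$, spectral projectors $Q_n^0,\dots,Q_n^s$ of $\Te_n$ with sum $1$, such that
$$
\Big\|\Te_n-\sum_i\te_iQ_n^i\Big\|_2\to0,\qquad \tau=\sum_{i\ge1}r_i\te_i,
$$
and $\Tr(\Te_nQ_n^i)=(n+1)r_i\te_i+o(1)$ for $i\ge1$.
\end{proposition}

{\bf Proof.} Let $\la$ run over the eigenvalues of $\Te_n^{1/2}$, counted with multiplicity, and put
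$$
\mu_n=\frac1{n+1}\sum_\la\la^2\,\delta_\la.
$$
Each $\mu_n$ has total mass $\tau$. Take orthonormal eigenbases $\xi_j$ of $\Te_{n-1}^{1/2}$ and
$\eta_l$ of $\Te_n^{1/2}$, with eigenvalues $\la_j$ and $\la'_l$, and let
$\pi_{jl}=\sum_a|\langle\eta_l,b_a\xi_j\rangle|^2$. By (\ref{rad}),
$$
\sum_l\pi_{jl}=\frac{\la_j^2}{n},\qquad \sum_j\pi_{jl}=\frac{{\la'_l}^2}{n+1},
$$
so $\pi$ is a coupling of $\mu_{n-1}$ and $\mu_n$. The map $\sqrt n\,\beta_{n-1}\Te_{n-1}^{-1/2}$ is
an isometry, and (\ref{inter}) gives
\begin{equation}
\sum\pi_{jl}(\la_j-\la'_l)^2\le\sum\pi_{jl}\frac{(\la_j^2-{\la'_l}^2)^2}{\la_j^2}
=\big\|(\Lambda_n-1\ot\Te_n)\beta_{n-1}\Te_{n-1}^{-1/2}\big\|_2^2\le\frac{e_n}{n}.
\label{cost}
\end{equation}
Let $d$ be the quadratic Wasserstein distance on measures of mass $\tau$ on $[0,\infty)$ with finite
second moment. It is a complete metric, and convergence in it implies weak convergence
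(\cite{V}, chapter 6). We have shown that $d(\mu_{n-1},\mu_n)\le(e_n/n)^{1/2}$. As
$\sum ne_n<\infty$, the Cauchy-Schwarz inequality gives
$\sum_{j>n}(e_j/j)^{1/2}=o(n^{-1/2})$. Hence there is a measure $\mu$ with
\begin{equation}
d(\mu_n,\mu)^2=o(1/n).
\label{rate}
\end{equation}
Since $\mu_n([0,\eps))\le\eps^2\dim H_0$, the measure $\mu$ has no atom at $0$.

We claim that its support is finite. Let $N_n(v)$ be the number of eigenvalues of $\Te_n^{1/2}$
exceeding $v>0$. Then $N_n(v)/(n+1)=\int g_v\,d\mu_n$, where $g_v(\la)=\la^{-2}$ for $\la>v$ and
$g_v(\la)=0$ otherwise. For $\eps>0$ we have
$\int_\eps^\infty|g_v(\la)-g_v(\la')|\,dv\le3\eps^{-2}|\la-\la'|$. So, by (\ref{cost}),
$$
\int_\eps^\infty\Big|\frac{N_{n-1}(v)}{n}-\frac{N_n(v)}{n+1}\Big|\,dv
\le3\eps^{-2}\Big(\frac{\tau e_n}{n}\Big)^{1/2}.
$$
Multiplying by $n$ and using $ne_n\to0$, we obtain
$$
N_{n-1}-N_n+\frac{N_n}{n+1}\longrightarrow0\quad\mbox{in } L^1(\eps,\infty).
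$$
Here $N_{n-1}-N_n$ takes integer values, while $N_n(v)/(n+1)$ tends to $N(v)=\int g_v\,d\mu$ for
almost all $v$. Hence $N(v)$ is an integer for almost all $v>0$. This function is monotone and
bounded by $\dim H_0$. Therefore
$$
\mu=\sum_{i=1}^sr_i\te_i\,\delta_{\sqrt{\te_i}}
$$
with $\te_i>0$ and positive integers $r_i$. In particular, $\tau=\sum r_i\te_i$.

Now (\ref{rate}) implies
$$
\sum_\la\la^2\dist(\la,{\rm supp}\,\mu)^2\le(n+1)\,d(\mu_n,\mu)^2\longrightarrow0.
$$
Thus for large $n$ every eigenvalue of $\Te_n$ is close to one of $\te_0,\dots,\te_s$. This defines
the projectors $Q_n^i$. For an eigenvalue $\la^2$ of the $i$-th group, $(\la^2-\te_i)^2$ is bounded
by a constant times the corresponding term of the last sum, whence
$\|\Te_n-\sum\te_iQ_n^i\|_2\to0$.

Finally, $\Tr(\Te_nQ_n^i)/(n+1)$ is the $\mu_n$-mass of the $i$-th group, and it tends to
$r_i\te_i$. By (\ref{cost}) the coupling $\pi$ moves a mass $O(e_n/n)$ between different groups. As
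$\sum_{j>n}e_j/j=o(n^{-2})$, the last claim follows. \fin

At this point we do not know that $Q_n^0=0$. This will come out of the uniqueness argument.

Let $c_a$ be the operator equal to $\sqrt{n+1}\,b_a$ on $H_n$. The operators $c_1,c_2$ commute, and
\begin{equation}
\sum_ac_a^*c_a\big|_{H_n}=\Te_n,\qquad \sum_ac_ac_a^*\big|_{H_n}=\frac{n}{n+1}\,\Te_n.
\label{cc}
\end{equation}
By Proposition \ref{higgs} they are bounded. From (\ref{inter}) and $e_n\to0$ we get
$\|\Te_{n+1}c_a-c_a\Te_n\|\to0$, and hence
\begin{equation}
\|Q_{n+1}^j\,c_a\,Q_n^i\|\to0\qquad\mbox{for } i\ne j.
\label{off}
\end{equation}
Define the {\em growth rate} of $\xi\in H_n$ by
$$
\chi(\xi)=\limsup_{l\to\infty}\Big(\sum_{a_1,\dots,a_l}\|c_{a_1}\cdots c_{a_l}\xi\|^2\Big)^{1/l}.
$$

\begin{proposition}
\label{flag}
For large $n$ there are subspaces $M_n^0\subset M_n^1\subset\dots\subset M_n^s=H_n$ such that
$b_aM_n^i\subset M_{n+1}^i$ and the orthogonal projector onto $M_n^i$ differs from
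$Q_n^0+\dots+Q_n^i$ by $o(1)$ in norm. Moreover, $\chi(\xi)\le\te_i$ for $\xi\in M_n^i$, and
$\chi(\xi)\ge\te_{i+1}$ for $\xi\in H_n\setminus M_n^i$.
\end{proposition}

{\bf Proof.} Fix $i<s$ and a number $\kappa$ with $\sqrt{\te_i/\te_{i+1}}<\kappa<1$. Write
$H_n=H_n'\oplus H_n''$, where $H_n'$ is the range of $Q_n^0+\dots+Q_n^i$, and accordingly
$$
c_a=\begin{pmatrix}f_a&u_a\\ v_a&g_a\end{pmatrix}:\ H_n\to H_{n+1}.
$$
We denote by $f:H'_n\to\C^2\ot H'_{n+1}$ the column with entries $f_1,f_2$, and similarly for the
other blocks. By (\ref{cc}) and (\ref{off}),
$$
\|f\|^2\le\te_i+o(1),\qquad g^*g\ge\te_{i+1}-o(1),\qquad \|u\|+\|v\|=o(1).
$$
We look for $M_n^i$ as the graph of a map $Y_n:H_n'\to H_n''$. The graphs are invariant exactly when
the columns
$$
R^{(n)}=v+gY_n-(1\ot Y_{n+1})(f+uY_n)
$$
vanish. This system is overdetermined, and we first solve its part $g^*R^{(n)}=0$, that is
$$
Y_n=(g^*g)^{-1}g^*\big((1\ot Y_{n+1})(f+uY_n)-v\big).
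$$
If $n_0$ is large, the right hand side is a $\kappa$-contraction of the set of sequences
$(Y_n)_{n\ge n_0}$ with $\sup\|Y_n\|\le1$ into itself. Its fixed point satisfies
$\|Y_n\|\le\kappa\|Y_{n+1}\|+o(1)$, so $\|Y_n\|\to0$.

Let us show that $R^{(n)}=0$ for large $n$. Conjugation by the matrices
$\left(\begin{smallmatrix}1&0\\ Y_n&1\end{smallmatrix}\right)$ turns $c_1,c_2$ into commuting
operators
$$
\begin{pmatrix}\hat f_a&u_a\\ R_a^{(n)}&\hat g_a\end{pmatrix},\qquad
\hat f_a=f_a+u_aY_n,\quad \hat g_a=g_a-Y_{n+1}u_a.
$$
The lower left block of their commutator gives
\begin{equation}
\hat g_2R_1^{(n)}-\hat g_1R_2^{(n)}=R_1^{(n+1)}\hat f_2-R_2^{(n+1)}\hat f_1.
\label{RR}
\end{equation}
The Hilbert-Schmidt norm of the right hand side is at most
$(\sqrt{\te_i}+o(1))\|R^{(n+1)}\|_2$. To estimate the left hand side, take
$\eta\in\C^2\ot H''_{n+1}$ with $g^*\eta=0$. Then $\sum c_a^*\eta_a=v^*\eta$. Since $e_{n+1}\to0$,
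$$
(\te_{i+1}-o(1))\|\eta\|^2\le\langle\eta,\Lambda_{n+1}\eta\rangle
=\|v^*\eta\|^2+\frac{n+3}{n+2}\,\|c_2\eta_1-c_1\eta_2\|^2.
$$
Hence $\|\hat g_2\eta_1-\hat g_1\eta_2\|\ge(\sqrt{\te_{i+1}}-o(1))\|\eta\|$, uniformly in $\eta$.
This applies to all vectors in the range of $R^{(n)}$. So (\ref{RR}) yields
$\|R^{(n)}\|_2\le\kappa\|R^{(n+1)}\|_2$ for large $n$. But $\|R^{(n)}\|_2=O(\sqrt n)$, because
$\dim H_n=O(n)$. Iterating the inequality we conclude that $R^{(n)}=0$.

Thus the graphs $M_n^i$ are invariant and approach $H_n'$. By (\ref{cc}) and (\ref{off}) we then have
$$
\sum_a\|c_a\xi\|^2\le(\te_i+o(1))\|\xi\|^2\qquad\mbox{for }\xi\in M_n^i,
$$
$$
\sum_a\dist(c_a\xi,M_{n+1}^i)^2\ge(\te_{i+1}-o(1))\dist(\xi,M_n^i)^2\qquad\mbox{for }\xi\in H_n.
$$
(In the second inequality the invariance allows us to assume $\xi\perp M_n^i$.) The first one also
holds for $i=s$. Iteration gives the assertions about $\chi$, and these imply
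$M_n^i\subset M_n^{i+1}$. \fin

We are ready to define the datum of the monopole. Put $W=H_0$. The graded module $M$ defines a
coherent sheaf $\M$ on $\PP^1$ and a surjection $\OO\ot W\to\M$. The submodules
$\bigoplus_nM_n^i$ define subsheaves $\M_i\subset\M$, and $M_n^i=H^0(\M_i(n))$ for large $n$. Let
$$
F_0\subset F_1\subset\dots\subset F_s=\OO\ot W
$$
be their preimages. We call this chain, together with the masses $\te_1,\dots,\te_s$, the
{\em flag of the monopole}. For the moment it is only a chain of subsheaves.

By Proposition \ref{flag} the Hilbert polynomial of $F_i/F_{i-1}$ is $\rk Q_n^i$, and by
Proposition \ref{higgs} $\rk Q_n^i/(n+1)\to r_i$. So this sheaf has rank $r_i$, and if $k_i$ is its
degree, then
\begin{equation}
\rk Q_n^i=r_i(n+1)+k_i\qquad\mbox{for } i\ge1 \mbox{ and large } n.
\label{mult}
\end{equation}
Using Proposition \ref{higgs} once more, we find
$$
T_n=\sum_{i\ge1}\big(2\te_i\Tr(\Te_nQ_n^i)-\te_i^2\rk Q_n^i\big)+o(1)
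=(n+1)\sum r_i\te_i^2-\sum k_i\te_i^2+o(1).
$$
Now (\ref{elim}) gives
\begin{equation}
\E=\sum_{i=1}^sk_i\te_i^2.
\label{energy}
\end{equation}

\section{Reconstruction of a monopole from its flag}

Both existence and uniqueness rely on the following maximum principle.

\begin{proposition}
\label{convex}
Let $I:M\to M'$ be a degree preserving homomorphism of graded $S$-modules whose components are
finite-dimensional Hilbert spaces. Suppose that $I_n\ne0$, and let $\xi,\eta$ be unit vectors with
$I_n\xi=\|I_n\|\eta$ and $I_n^*\eta=\|I_n\|\xi$. Then
\begin{equation}
\|I_n\|^2\langle\xi,K_n^-\xi\rangle\le\|I_{n-1}\|^2\langle\eta,K_n'^-\eta\rangle.
\label{down}
\end{equation}
If, in addition, $K_n^+=K_n^->0$ and $K_n'^+=K_n'^->0$, then
$\|I_n\|^2\le\|I_{n-1}\|\,\|I_{n+1}\|$.
\end{proposition}

{\bf Proof.} Inequality (\ref{down}) follows from $b_a^*I_n^*\eta=I_{n-1}^*b_a'^*\eta$ by summing
the squared norms over $a$. In the same way $b'_aI_n\xi=I_{n+1}b_a\xi$ gives
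$\|I_n\|^2\langle\eta,K_n'^+\eta\rangle\le\|I_{n+1}\|^2\langle\xi,K_n^+\xi\rangle$. It remains to
multiply the two inequalities. \fin

Now, fix a rational datum. Put $\V=(\OO\ot W)/F_0$ and $\V_i=F_i/F_0$, and let $M=\bigoplus M_n$ be
the image of $S\ot W$ in $\bigoplus_{n\ge0}H^0(\V(n))$. This module is torsion free and is generated
by $M_0=W$. We have to find Hermitian metrics $h_n$ on $M_n$ satisfying (\ref{rad}), the metric
$h_0$ being given.

We write $h(\xi)$ for $h(\xi,\xi)$. The metrics $h_{n\pm1}$ induce two metrics on $M_n$:
$$
\pull(h_{n+1})(\xi)=\sum_ah_{n+1}(\zeta_a\xi),\qquad
\push(h_{n-1})(\xi)=\min\Big\{\sum_ah_{n-1}(\xi_a):\ \sum_a\zeta_a\xi_a=\xi\Big\}.
$$
In an $h_n$-orthonormal basis their matrices are $K_n^+$ and $(K_n^-)^{-1}$.

Recall the geometric mean $B\#C$ of two positive definite Hermitian forms (\cite{PW}, see also
\cite{Bh}, chapter 4). Its matrix is the unique positive solution $Z$ of $ZB^{-1}Z=C$. It is also
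the largest Hermitian form $Z$ such that $|Z(\xi,\eta)|^2\le B(\xi)\,C(\eta)$ for all $\xi,\eta$.
It is continuous and monotone in $B$ and $C$. By the first description, the equation $K_n^+=K_n^-$
takes the form
\begin{equation}
h_n=\push(h_{n-1})\,\#\,\pull(h_{n+1}).
\label{mean}
\end{equation}

\begin{proposition}
\label{exist}
There are metrics $h_n$, $n\ge1$, which make $M$ a monopole whose flag is the given rational datum.
\end{proposition}

{\bf Proof.} We solve a boundary problem in a ball and then let the ball grow. Take $N\ge2$ so large
that for $n\ge N-1$ we have $M_n=H^0(\V(n))$ and the subspaces $U_n^i=H^0(\V_i(n))$ satisfy
$\dim U_n^i/U_n^{i-1}=r_i(n+1)+k_i$.

{\it Step 1: the boundary problem.} For a metric $g$ on $M_N$ put
$$
\Psi(g)(\xi)=\frac1{N+1}\sum_{i=0}^{s-1}(\te_{i+1}-\te_i)\min_{\eta\in U_N^i}g(\xi+\eta),
\qquad \te_0=0.
$$
The map $\Psi$ is monotone. It preserves the orthogonal splitting of the flag $U_N^i$ and multiplies
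$g$ by $\te_i/(N+1)$ on the $i$-th summand. Define a continuous monotone map $\G$ on tuples of
metrics $(h_1,\dots,h_N)$ by
$$
\G(h)_n=\push(h_{n-1})\,\#\,\pull(h_{n+1})\quad(n<N),\qquad \G(h)_N=\Psi(\push(h_{N-1})).
$$

Let $\overline h$ be the quotient of the metric on $S\ot W$ obtained from $h_0$ and the vacuum
metric (\ref{vac}) of mass $\te_s$. The operation $\push$ commutes with passing to quotient metrics,
so $\push(\overline h_{n-1})=(n+1)\overline h_n/\te_s$. Taking the shortest lift of a vector, we
also get $\pull(\overline h_{n+1})\le\te_s\overline h_n/(n+1)$. Hence
$\G(\overline h)\le\overline h$.

The bundle $\V$ is globally generated, so $\V=\bigoplus\OO(l_j)$ with $l_j\ge0$, and
$M_n\subset\bigoplus_jS_{n+l_j}$. Equip each summand with $\eps$ times the vacuum metric of mass
$\te_1$, and let $\underline h$ be the restriction to $M$. Choose $\eps>0$ so that
$\underline h_0\le h_0$. The ambient metric satisfies (\ref{mean}). On passing to the submodule,
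$\pull$ is simply restricted, while $\push$ can only increase. Therefore
$$
\push(\underline h_{n-1})\ge\frac{n+1}{\te_1}\,\underline h_n,\qquad
\push(\underline h_{n-1})\,\#\,\pull(\underline h_{n+1})\ge\underline h_n,
$$
the second inequality being a consequence of the extremal property of the mean. It follows that
$\G(\underline h)\ge\underline h$. The first inequality also gives
$\underline h_n\le\overline h_n$ by induction.

So, the iterates $\G^j(\overline h)$ decrease and stay above $\underline h$. They converge to a
fixed point $h^{(N)}$ with
\begin{equation}
\underline h_n\le h_n^{(N)}\le\overline h_n.
\label{bar}
\end{equation}
For this metric $K_n^+=K_n^-$ if $1\le n<N$. Let $\Pi_n^i$ be the orthogonal projector onto $U_n^i$
for $n=N-1,N$, and put
$$
\Omega_n=\sum_{i=1}^s\te_i(\Pi_n^i-\Pi_n^{i-1})=\te_s-\sum_{i=1}^{s-1}(\te_{i+1}-\te_i)\Pi_n^i.
$$
The last component of the equation $\G(h)=h$ says that $(N+1)K_N^-=\Omega_N$. In particular,
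\begin{equation}
\Tr K_0^+=\Tr K_N^-=\sum_i\te_i\Big(r_i+\frac{k_i}{N+1}\Big).
\label{tauN}
\end{equation}

{\it Step 2: the energy in the ball.} Put $L=\sum r_i\te_i^2$ and $C=\sum k_i\te_i^2$. If we set
$\Te_N=\Omega_N$, the proof of (\ref{ball}) applies to $h^{(N)}$ for $n\le N-1$, and
$T_N=(N+1)L+C$. Since $b_aU_{N-1}^i\subset U_N^i$,
$$
\Tr(\Pi_{N-1}^iK_{N-1}^+)=\sum_a\|\Pi_N^ib_a\Pi_{N-1}^i\|_2^2\le\sum_a\|\Pi_N^ib_a\|_2^2
=\Tr(\Pi_N^iK_N^-),
$$
with equality for $i=s$. Hence
$\Tr(\Omega_{N-1}\Te_{N-1})\ge N\Tr(\Omega_NK_N^-)=NT_N/(N+1)$, and
$$
T_{N-1}\ge2\Tr(\Omega_{N-1}\Te_{N-1})-\Tr\Omega_{N-1}^2\ge\frac{2N}{N+1}\,T_N-(NL+C).
$$
Substituting this into (\ref{ball}), we get a bound independent of $N$:
\begin{equation}
\E_{N-1}\le(N+1)(NL+C)-NT_N=C.
\label{ebound}
\end{equation}

{\it Step 3: growth.} Let $n<N$ and let $\xi\in M_n$ be a nonzero section of $\V_i(n)$. Consider the
maps $I_l:S_l\to M_{n+l}$, $\varphi\mapsto\varphi\xi$, where $S$ carries the vacuum metric of mass
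$\te_i$. By Proposition \ref{convex}, applied with the grading of $M$ shifted, the sequence
$\log\|I_l\|$, $0\le l\le N-n$, is convex. For $l=N-n$ the vector $\eta$ in (\ref{down}) belongs to
$U_N^i$, so that
$$
\|I_l\|^2\,\frac{\te_i}{l+1}\le\|I_{l-1}\|^2\,\frac{\te_i}{N+1}.
$$
Thus the last difference of this convex sequence is nonpositive, and the whole sequence is
nonincreasing. In other words,
\begin{equation}
\|\varphi\,\xi\|\le\|\varphi\|_{\te_i}\,\|\xi\|\qquad\mbox{for }\varphi\in S_l,\ l\le N-n.
\label{grow}
\end{equation}

{\it Step 4: the limit.} The bounds (\ref{bar}) do not depend on $N$. Hence along a subsequence the
metrics $h^{(N)}$ converge in each degree to positive definite metrics satisfying (\ref{rad}). By
(\ref{ebound}) the energy of the limit is finite. Also $\ker\Te=0$, since $M$ is torsion free. So
the limit is a monopole. By (\ref{tauN}) it has $\tau=\sum r_i\te_i$, and it satisfies (\ref{grow})
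for all $l$. As $\sum\|\zeta_{a_1}\cdots\zeta_{a_l}\|^2_{\te}=\te^l/l!$, we get
$$
\sum_{a_1,\dots,a_l}\|c_{a_1}\cdots c_{a_l}\xi\|^2\le\binom{n+l}{l}\,\te_i^l\,\|\xi\|^2.
$$
Thus $\chi\le\te_i$ on $H^0(\V_i(n))$ for large $n$.

Let $\te'_j$ and $\M_j\subset\V$ be the masses and the subsheaves attached to this monopole in
section 3. By Proposition \ref{flag}, $\V_i\subset\M_j$, where $j$ is the largest index with
$\te'_j\le\te_i$. For $v\ge0$ put
$$
\rho(v)=\max\{\rk\V_i:\te_i\le v\},\qquad \rho'(v)=\max\{\rk\M_j:\te'_j\le v\}.
$$
We have just seen that $\rho\le\rho'$. On the other hand, by Proposition \ref{higgs},
$$
\int_0^\infty(\rk\V-\rho)\,dv=\sum r_i\te_i=\tau=\int_0^\infty(\rk\V-\rho')\,dv.
$$
Both functions are right continuous, so $\rho=\rho'$. Hence the two lists of masses coincide, and
$\V_i\subset\M_i$ have equal ranks for $0\le i\le s$. Since $\V/\V_i$ is torsion free,
$\V_i=\M_i$. \fin

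\begin{proposition}
\label{unique}
The flag of any monopole is a rational datum. The monopole is gauge equivalent to any monopole
which Proposition \ref{exist} provides for this datum.
\end{proposition}

{\bf Proof.} Let $M$ be a monopole with flag $F_i\subset\OO\ot W$ and masses $\te_i$. Let
$\overline F_i$ be the saturation of $F_i$, i.e. the subbundle of the same rank containing it. Put
$W_0=H^0(\overline F_0)$. The space $W/W_0$ with the quotient metric, the bundles
$\overline F_i/(\OO\ot W_0)$ and the masses $\te_i$ form a rational datum. Let $M'$ be a monopole
provided for it by Proposition \ref{exist}. The masses and the ranks $r_i$ of the two monopoles
coincide, so they have the same $\tau$.

The map $\M\to(\OO\ot W)/\overline F_0$ induces a surjective homomorphism $I:M\to M'$. We have
$I_0I_0^*=1$, and $I(M_n^j)\subset M_n'^j$ for large $n$. Note that $M_n'^0=0$. It suffices to prove
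that $I$ is unitary, for then $W_0=0$ and $F_i=\overline F_i$.

First, we estimate $\|I_n\|$. Let $P_n^j$ be the orthogonal projector onto
$M_n^j\ominus M_n^{j-1}$, where $M_n^{-1}=0$, and define $P_n'^i$ similarly. By Proposition
\ref{flag}, $\|P_n^j-Q_n^j\|\to0$. The blocks $I_n^{ij}=P_n'^iI_nP_n^j$ vanish unless
$1\le i\le j$. Take the $(i,j)$ block of the identity
$$
I_{n+1}\sum_ac_ac_a^*=\sum_ac'_a\,I_n\,c_a^*.
$$
Using (\ref{cc}) and (\ref{off}) for both monopoles, we obtain
$$
\te_j\|I_{n+1}^{ij}\|\le\sqrt{\te_i\te_j}\,\|I_n^{ij}\|+o(1)\big(\|I_n\|+\|I_{n+1}\|\big).
$$
Here $0<\te_i\le\te_j$. Therefore the numbers $\omega_n=\max_{i,j}\|I_n^{ij}\|\ge s^{-2}\|I_n\|$
satisfy $\omega_{n+1}\le(1+o(1))\,\omega_n$, and so $\log\|I_n\|\le o(n)$. By Proposition
\ref{convex} the sequence $\log\|I_n\|$ is convex. If one of its differences were positive, it would
grow at least linearly. We conclude that $\|I_n\|\le\|I_0\|=1$ for all $n$.

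Now suppose that $I_nI_n^*=1$. Then
$$
\Tr K_{n+1}^-=\tau=\sum_a\|b'_aI_n\|_2^2=\sum_a\|I_{n+1}b_a\|_2^2=\Tr(I_{n+1}^*I_{n+1}K_{n+1}^-).
$$
Since $K_{n+1}^->0$ and $I_{n+1}^*I_{n+1}\le1$, the map $I_{n+1}$ is an isometry. Being surjective,
it is unitary. By induction all $I_n$, $n\ge1$, are unitary. Finally, if $I_0\xi=0$, then
$I_1b_a\xi=0$, so $\Te_0\xi=0$ and $\xi=0$. Hence $I_0$ is unitary too. \fin

{\bf Proof of Theorem \ref{main}.} Gauge equivalent monopoles have equivalent flags. By Propositions
\ref{exist} and \ref{unique}, passing to the flag is a bijection onto the classes of rational data,
and $H_n$ is the image of $S_n\ot W$ in $H^0(\V(n))$. The bundle is trivial exactly when all the
maps $S_n\ot W\to H_n$ are injective, i.e. when $F_0=0$. Since $\M_0=\V_0=0$, we have $Q_n^0=0$ for
large $n$. So the second property follows from Proposition \ref{higgs} and (\ref{mult}). The third
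one is (\ref{energy}). \fin

On a trivial bundle the correspondence also respects the topology. A monopole of rank $r$ with a
fixed identification $H_0=\C^r$ is a sequence of metrics $h_n$ on $S_n\ot\C^r$. We give such
sequences the topology of convergence in each degree, and rational maps the topology of uniform
convergence.

\begin{corollary}
The moduli space of monopoles with given $\te_i,r_i,k_i$ on the trivial bundle of rank
$r=\sum r_i$ is homeomorphic to the quotient by $U(r)$ of the space of rational maps
$$
\PP^1\to U(r)/\big(U(r_1)\times\dots\times U(r_s)\big)
$$
with degrees $k_i$. In particular, for $r=s=2$ and $k_2=-k_1=k\ge1$ it is the
$(4k-1)$-dimensional space of rational functions of degree $k$ modulo rotations of the target
sphere.
\end{corollary}

{\bf Proof.} The bijection between maps $F$ and sequences $h$ is $U(r)$-equivariant, so it is enough
to show that it is a homeomorphism. For $F_0=0$ the bounds (\ref{bar}) can be taken independent of
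$F$. Hence any sequence $h^{(j)}$ of our monopoles has a convergent subsequence, and its limit $h$
is a monopole with $\tau=\sum r_i\te_i$.

Let $F^{(j)}$ be the corresponding maps, and let $n\ge\max_i|\deg F_i^{(j)}|$. Then
$F_i^{(j)}(n)$ is globally generated, and the dimension of its space of sections does not depend on
$j$. Let $U^i\subset S_n\ot\C^r$ be any limit point of these spaces along our subsequence. By
(\ref{grow}), the growth rate with respect to $h$ is at most $\te_i$ on $U^i$.

If $F^{(j)}\to F$, then $U^i=H^0(F_i(n))$, and Step 4 above shows that the flag of $h$ is $F$. So
$F\mapsto h$ is continuous. Conversely, let $h$ be the monopole of a map $F$ with the given ranks,
degrees and masses. For large $n$ Proposition \ref{flag} gives $U^i\subset H^0(F_i(n))$, and the
dimensions are equal. Thus $H^0(F_i^{(j)}(n))\to H^0(F_i(n))$, and hence $F^{(j)}\to F$. \fin

\begin{remark}\rm
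Reversing the sign of $[X_0,X_k]$ in (\ref{bog}) gives the equation $XX^*=\Te$. On a trivial bundle
the two equations are related by the inversion $X_\mu\mapsto\Te^{-1/2}X_\mu\Te^{-1/2}$. Indeed, for
$\ker\Te=0$ they say, respectively, that $U=X\Te^{-1/2}$ is an isometry and that $U=\Te^{-1/2}X$ is
a coisometry. In both cases $U$ intertwines the $su(2)$-modules $V_1\ot E$ and $E\oplus E$. These
have equal finite multiplicities, so $U$ is unitary. The inversion keeps $U$ and replaces $\Te$ by
$\Te^{-1}$. If $\Te^{\pm1}$ are bounded, finiteness of either energy means that $[U,\Te]$ is
Hilbert-Schmidt. So, Theorem \ref{main} also describes the finite energy solutions of the opposite
sign on trivial bundles for which $\Te^{\pm1}$ are bounded.
\end{remark}

\section{Examples: $r=1$ and $r=2$}

First, let $s=r_1=1$. Then $\V=\OO(k)$ with $k\ge0$. A rational datum of mass $\te$ amounts to a
space $W\subset S_k$ of binary forms without common zeros, equipped with a Hermitian metric defined
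up to a factor. Each such datum yields a $U(1)$ monopole of energy $k\te^2$. Those with $W=S_k$
depend on $(k+1)^2-1=k(k+2)$ real parameters.

The $SU(2)$-invariant metric on $S_k$ corresponds to $H_n=S_{n+k}$ with the metric (\ref{vac}). In
this case
$$
\Te_n=\te\,\frac{n+1}{n+k+1}=\te-\frac{k\te}{n+k+1}.
$$
As the radius of the $n$-th sphere is proportional to $n+1$, this is the Higgs field of a Dirac
monopole whose singularity has been smoothed out.

Next, let $W=\C^2$, $F_0=0$, and let $F_1=\OO(-1)$ be the tautological subbundle, so that the
rational map is the identity of $\PP^1$. For masses $\te_1<\te_2$ we use the notation
$$
[n]=\frac{\te_2^n-\te_1^n}{\te_2-\te_1}.
$$

\begin{proposition}
The Higgs field $\Te_n$ of this monopole has the eigenvalues
$$
\te_1\te_2\,\frac{(n+1)\,[n]}{n\,[n+1]}\qquad\mbox{and}\qquad\frac{(n+1)\,[n+2]}{(n+2)\,[n+1]}
$$
with multiplicities $n$ and $n+2$ respectively. (The first one is absent for $n=0$.)
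\end{proposition}

{\bf Proof.} Equip $S\ot\C^2$ with the vacuum metric of mass $1$. The space $S_n\ot\C^2$ is the sum
of the irreducible $SU(2)$-modules $U_n=H^0(F_1(n))$ and $U_n^\perp$ of dimensions $n$ and $n+2$.
The pair $b_1,b_2$ has three blocks: $U_n\to U_{n+1}$, $U_n^\perp\to U_{n+1}^\perp$ and
$U_n^\perp\to U_{n+1}$. From $K_n^+=1/(n+1)$ and $K_{n+1}^-=1/(n+2)$ we find their squared
Hilbert-Schmidt norms, summed over $a$:
$$
\frac{n}{n+1},\qquad\frac{n+3}{n+2},\qquad\frac1{(n+1)(n+2)}.
$$
Multiply the metric by $2n(\te_1\te_2)^n/([2][n])$ on $U_n$ and by $2[n+2]/((n+2)[2])$ on
$U_n^\perp$. The three quantities become
$$
B_n=\te_1\te_2\,\frac{[n]}{[n+1]},\qquad C_n=\frac{[n+3]}{[n+2]},\qquad
D_n=\frac{(\te_1\te_2)^{n+1}}{[n+1][n+2]}.
$$
By Schur's lemma the operators $K_n^\pm$ are scalar on each summand. So (\ref{rad}) reduces to
$B_n=B_{n-1}+D_{n-1}$ and $C_n+D_n=C_{n-1}$. Both relations follow from
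$[n]^2-[n-1][n+1]=(\te_1\te_2)^{n-1}$.

The eigenvalues of $\Te_n$ are $(n+1)B_n/n$ and $(n+1)(C_n+D_n)/(n+2)$, as claimed. They give
$T_n=(n+2)\te_1^2+n\te_2^2+o(1)$, so $\E=\te_2^2-\te_1^2$ by (\ref{elim}). The growth rate on
$U_n\setminus0$ is $\te_1$. Thus we have a monopole with the required flag, and it is unique by
Theorem \ref{main}. \fin

Put $\te_1=e^{-\eps}$, $\te_2=e^{\eps}$ and let $\eps\to0$ with $R=\eps(n+1)$ fixed. The two
eigenvalues are then
$$
1\mp\eps\Big(\coth R-\frac1R\Big)+O(\eps^2),
$$
and we recover the Higgs field of the Prasad-Sommerfield monopole \cite{PS}.

We conclude with two questions which are not treated here. The last computation suggests that for
every rational map our monopole converges, as $\h\to0$, to the classical monopole with the same
Jarvis map. We have not proved this in general. Also, the algebra $U(u(2))$ is the limit $q\to1$ of
a modified Reflection Equation algebra, which carries the braided derivatives of \cite{GPS}. Our
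arguments use the ordinary trace in an essential way, and it remains to be seen what replaces them
for $q\ne1$.

\end{document}
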